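\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
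\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Kolyvagin systems and Fitting ideals]{Higher rank Kolyvagin systems\\ and higher Fitting ideals over group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns, Sakamoto and Sano showed that the ideals $I_j(\kappa)$ of a higher rank Kolyvagin system lie in the higher Fitting ideals of the dual Selmer module. For a basis $\kappa$ they proved equality over principal ideal rings and expected it in general. We prove that the quotient of the two ideals is annihilated by an explicit power of the ideal of congruences between the representation and its Kummer dual. Under a mild hypothesis we construct abelian $p$-extensions for which the exponent cannot be lowered, and so find the exact range of $j$ in which the expected equality always holds. In particular, it fails over a suitable abelian field for every rational elliptic curve of rank at least four and every prime $p>3$ at which the Galois image is large.
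\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Discussion of the main results}
Let $T$ be a $p$-adic representation of a number field $K$ over a discrete valuation ring $\cO$, and let $F/K$ be a finite abelian $p$-extension with group $G$. The main theorem of Burns, Sakamoto and Sano \cite[Th.~3.6]{BSS3} explains how Euler, Kolyvagin and Stark systems whose rank is the core rank $r>0$ control the dual Selmer module $X$ of $T$ over $F$. A basis of the module of Stark systems gives every Fitting ideal of $X$. For a Kolyvagin system $\kappa$, which is what differentiating an Euler system produces, the theorem gives inclusions
\begin{equation}\label{incl}
I_j(\kappa)\subseteq \Fitt^j_{\cO[G]}(X),
\end{equation}
where $I_j(\kappa)$ is generated by the values of $\kappa$ at products of $j$ primes. Equality for a basis $\kappa$ is proved there for all $j$ only if $\cO[G]$ is a principal ideal ring, that is, if $F=K$. That case goes back to Mazur and Rubin \cite{MR1,MR2}. The expectation that equality holds over all Gorenstein rings is recorded in \cite[\S1.3]{BSS2}.

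In this article we show that the expectation is false, and prove a sharp substitute.

The answer involves two invariants. One is the ideal $\fc$ of congruences between the induced representation and its Kummer dual. For an elliptic curve with large Galois image this is the augmentation ideal. The other is an integer $z$ that does not depend on $F$. It is zero unless the residual representation is isomorphic to its Kummer dual, and is then the dimension of the intersection of the residual Selmer group with the residual dual Selmer group.

Firstly, we prove that every basis $\kappa$ satisfies
\[
\fc^{\,s}\cdot\Fitt^j_{\cO[G]}(X)\subseteq I_j(\kappa),\qquad s=\max\{0,\min\{j,\ z-r-j\}\}.
\]
Thus (\ref{incl}) is an equality unless $0<j<z-r$. This needs no hypothesis beyond those of \cite[Th.~3.6]{BSS3}, and is deduced from a result over arbitrary finite self-injective local rings.

Secondly, we show that the exponent is optimal for every $T$ for which those hypotheses allow $F$ to ramify at some good prime not dividing $p$. For such $T$ one can enlarge $F$, preserving the hypotheses, so that $s$ cannot be replaced by $s-1$ for any $j$ with $0<j<z-r$. In particular, (\ref{incl}) is then strict for all of these $j$. Both results are stated in Theorem \ref{main}.

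Finally, in Theorem \ref{ell} we treat elliptic curves over $\QQ$ with large Galois image. Here the expected equality holds for all $F$ and $j$ precisely when the dual of the strict $p$-Selmer group over $\QQ$ can be generated by two elements.

We now describe the closest earlier work. Higher Fitting ideals over Iwasawa algebras were studied by Kurihara \cite{Kur} and Ohshita \cite{Ohs} for representations that are not residually self-dual. The fact that this assumption lets one choose primes independently for a representation and its dual is familiar from those articles and from \cite{MR1,Ang0}, and it accounts for the easy case $\fc=\cO[G]$ of our theorem. In core rank zero, self-duality is known to cause a parity obstruction already over a discrete valuation ring (see \cite{Kur,Ang0}). The obstruction found here occurs in positive core rank and is invisible over such rings. The recent preprint \cite{Ang} of Angurel treats the coefficient ring $\ZZ_p[[t]]$ with no assumption on self-duality. It shows that the two ideals agree up to finite index, and states equality under a further assumption. Our counterexamples have non-cyclic $G$, and so lie outside that setting. We do not decide whether equality holds in the range $0<j<z-r$ for a field or tower prescribed in advance.

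Our construction of fields rests on controlling a Bockstein pairing by Frobenius elements in a Heisenberg extension. This pairing is a Cassels--Tate pairing in the sense of Morgan and Smith \cite{MS}, and the method is modelled on Smith's governing fields \cite{Smi} and on Morgan's variation of such pairings under twisting \cite{Mor}. Over the residue field the pairing has a forced symmetry. We remove that constraint by first passing to a deformation over which the Selmer modules stay free.

\subsection{Some general notation}
Throughout, $p$ is an odd prime and $K$ is a number field with absolute Galois group $G_K$. The field cut out by a $G_K$-module $A$ is $K(A)$. We write $K_{p^m}$ for the compositum of the Hilbert $p$-class field of $K$ with $K(\mu_{p^m},(\cO_K^\times)^{1/p^m})$, and $K_{p^\infty}$ for the union of these fields.

For a module $N$ over a commutative ring $R$ we put $N^*=\Hom_R(N,R)$. The ideal generated by the $i\times i$ minors of a matrix $M$ is $D_i(M)$, with $D_i(M)=R$ for $i\le0$. If $M$ has $n$ rows, then the $j$-th Fitting ideal of its cokernel is $D_{n-j}(M)$. Numbered references to \cite{BSS2} and \cite{BSS3} are to the arXiv versions of 2018 and 2019.

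\section{Selmer structures}\label{sel}

In this section we work over a finite ring and describe the Selmer modules by matrices. Our conventions are those of \cite[\S3]{BSS2}.

\subsection{The setting}
Let $(R,\fm)$ be a finite self-injective local ring with residue field $\Bbbk$ and $p^mR=0$. Let $A$ be a free $R$-module of finite rank with a continuous action of $G_K$ and a Selmer structure $\cF$. Put $A'=A^*(1)$, $\ov A=A\otimes_R\Bbbk$ and $\ov A{}'=A'\otimes_R\Bbbk$. Quotients of $A$ are given the induced Selmer structure, and their Kummer duals the dual structure.

Fix a finite Galois extension $L/K$ containing $K(A)K_{p^m}$, and an element $\tau$ of $G_{K_{p^m}}$. Let $\cP$ be the set of primes outside $S(\cF)$ that are unramified in $L$ and have Frobenius conjugate to $\tau$ in $\Gal(L/K)$. Let $\cN$ be the set of square-free products of such primes, and $\nu(\fn)$ the number of prime factors of $\fn$. As usual $\cF^{\fn}$, $\cF_{\fn}$ and $\cF(\fn)$ are obtained by imposing the relaxed, strict and transverse conditions at the primes dividing $\fn$.

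\begin{hypothesis}\label{hyp}\
\begin{itemize}
\item[(a)] $\ov A$ is irreducible.
\item[(b)] $A/(\tau-1)A$ is free of rank one.
\item[(c)] $H^i(L/K,\ov A)=H^i(L/K,\ov A{}')=0$ for $i=0,1$.
\item[(d)] There are an integer $r>0$ and an ideal $\fd\in\cN$ such that $H^1_{(\cF^*)_\fd}(K,A')=0$ and $P_\fd:=H^1_{\cF^\fd}(K,A)$ is free of rank $r+\nu(\fd)$.
\end{itemize}
\end{hypothesis}

We assume this for the rest of the section. An ideal as in (d) is a `core vertex'. The field $\End_{\Bbbk[G_K]}(\ov A)$ acts on the line $\ov A/(\tau-1)\ov A$, so $\ov A$ and $\ov A{}'$ are absolutely irreducible.

For $\fq\in\cP$ the module $H^1(K_\fq,A)$ is the direct sum of its finite and transverse parts. Both are free of rank one and commute with change of coefficient ring, and evaluation at Frobenius identifies $H^1_f(K_\fq,A)$ with $A/(\Fr_\fq-1)A$. The same holds for $A'$. Under local duality the two finite parts are exact annihilators of each other, as are the two transverse parts (see \cite[\S\S1.2, 1.3]{MR1} and \cite[\S3.1]{BSS2}).

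For $\fn\in\cN$ we put
\[
H_\fn=H^1_{\cF(\fn)}(K,A),\quad H'_\fn=H^1_{\cF(\fn)^*}(K,A'),\quad X_\fn=(H'_\fn)^*,\quad Y_\fn=H_\fn^*,
\]
and a bar indicates the corresponding object for $\ov A$. We fix isomorphisms $\lambda:A/(\tau-1)A\to R$ and $\lambda':A'/(\tau-1)A'\to R$. For $\fq\in\cP$ prime to $\fn$ we choose a Frobenius element $\Fr_\fq\in G_K$ that agrees with $\tau$ on $L$, and define $u_\fq\in X_\fn$ and $v_\fq\in Y_\fn$ by
\[
u_\fq(c')=\lambda'(c'(\Fr_\fq)),\qquad v_\fq(c)=\lambda(c(\Fr_\fq)).
\]
Another choice of $\Fr_\fq$ multiplies these elements by units.

\begin{definition}\label{inv def}
The `congruence ideal' $\fc(A)$ is generated by the elements $\tr(g\mid A)-\tr(g\mid A')$ for $g\in G_K$. If $\ov A\not\simeq\ov A{}'$ we put $z(\fn)=0$. Otherwise we identify $\ov A$ with $\ov A{}'$ by the unique isomorphism that matches $\lambda$ with $\lambda'$ modulo $\fm$, and put
\[
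Z_\fn=\ov H_\fn\cap\ov H{}'_\fn\subseteq H^1(K,\ov A),\qquad z(\fn)=\dim_\Bbbk Z_\fn .
\]
\end{definition}

An absolutely irreducible representation is determined by its trace. Hence $\fc(A)=R$ if and only if $\ov A\not\simeq\ov A{}'$. In the self-dual case the definitions give
\begin{equation}\label{agree}
\ov u_\fq|_{Z_\fn}=\ov v_\fq|_{Z_\fn}.
\end{equation}
This relation is the source of our counterexamples.

\subsection{Presentations}
If $H^1_{(\cF^*)_\fd}(K,A')=0$ and $\fd\fl\in\cN$, then global duality \cite[Th.~2.3.4]{MR1} gives an exact sequence
\begin{equation}\label{grow}
0\to P_\fd\to P_{\fd\fl}\to\bigoplus_{\fq\mid\fl}H^1_{/f}(K_\fq,A)\to0 .
\end{equation}
So multiples of core vertices are core vertices. By passing to a common multiple, one sees that every $\fd$ with $H^1_{(\cF^*)_\fd}(K,A')=0$ is a core vertex.

For a core vertex $\fd$ and a divisor $\fn$ of $\fd$, global duality also gives an exact sequence
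\begin{equation}\label{pres}
0\to H_\fn\to P\xrightarrow{M}Q\to X_\fn\to0,\qquad P=P_\fd,\quad Q=\bigoplus_{\fq\mid\fd}H^1_{/\cF(\fn)}(K_\fq,A).
\end{equation}
Here $Q$ is free of rank $\nu(\fd)$, the map $M$ is localization, and $Q\to X_\fn$ is the sum of the local pairings. As $R$ is self-injective, $Y_\fn$ is the cokernel of the transpose of $M$.

\begin{lemma}\label{base}
Let $R_0=R/\fa$ be a non-zero self-injective quotient of $R$, and put $A_0=A\otimes_RR_0$. Then $\fd$ is a core vertex for $A_0$, and the map in {\rm(\ref{pres})} for $A_0$ is $M\otimes_RR_0$. In particular, the formation of $X_\fn$ and $Y_\fn$ commutes with $-\otimes_RR_0$, compatibly with evaluation of cocycles.
\end{lemma}

\begin{proof}
The ideal $R[\fa]=\Hom_R(R_0,R)$ is generated by an element $a$ with annihilator $\fa$. Multiplication by $a$ embeds $A_0$ in $A$ and $A_0'$ in $A'$. These maps respect the local conditions, and are injective on $H^1(K,-)$ because $H^0(K,\ov A)=H^0(K,\ov A{}')=0$. Thus $H^1_{(\cF^*)_\fd}(K,A_0')=0$. The composite
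\[
P/\fa P\to H^1_{\cF^\fd}(K,A_0)\hookrightarrow P[\fa]=aP
\]
is multiplication by $a$ and so is bijective. Hence the first arrow is bijective, which proves the first two claims. The resulting identifications for $X_\fn$ and $Y_\fn$ are dual to the maps on Selmer modules induced by multiplication by $a$, and these commute with evaluation.
\end{proof}

\begin{lemma}\label{border}
Let $\fq_1,\dots,\fq_j$ be distinct primes of $\cP$ that do not divide $\fd$. Then $X_{\fn\fq_1\cdots\fq_j}$ is the cokernel of a map
\[
\begin{pmatrix}M&U\\V&W\end{pmatrix}:P\oplus R^j\to Q\oplus R^j
\]
in which the $i$-th column of $U$ lifts $u_{\fq_i}\in X_\fn$ and the $i$-th row of $V$ lifts $v_{\fq_i}\in Y_\fn$.
\end{lemma}

\begin{proof}
By (\ref{grow}) and local duality there is $b_i\in P_{\fd\fq_i}$ whose pairing at $\fq_i$ with any unramified class $c'$ is $-\lambda'(c'(\Fr_{\fq_i}))$, and then $P_{\fd\fq_1\cdots\fq_j}=P\oplus\bigoplus_iRb_i$. Identify $H^1_{/{\rm tr}}(K_{\fq_i},A)=H^1_f(K_{\fq_i},A)$ with $R$ by means of $\lambda$, and write down (\ref{pres}) for $\fn\fq_1\cdots\fq_j$ and $\fd\fq_1\cdots\fq_j$. The claim about $V$ is then clear. The claim about $U$ is the reciprocity law for the pairing of $b_i$ with $H'_\fn$.
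\end{proof}

\subsection{Kolyvagin systems}
Up to a twist by a free module of rank one, the value $\kappa_\fn$ of a Kolyvagin system of rank $r$ is a homomorphism $\bigwedge^r_RY_\fn\to R$. One defines $I_j(\kappa)=\sum_{\nu(\fn)=j}\im(\kappa_\fn)$. We need just one fact about these systems. If $\kappa$ is the image under the regulator map of a basis $\epsilon$ of the module of Stark systems, then $\im(\kappa_\fn)=\Fitt^0_R(X_\fn)$ (see \cite[Th.~4.6(i) and 5.2(ii)]{BSS2}). Indeed, $\epsilon_\fd$ generates the top exterior power of $P$, and $\kappa_\fn$ is a unit multiple of its contraction against the rows of $M$. For such $\kappa$, therefore, $I_j(\kappa)$ is equal to
\begin{equation}\label{theta}
\Theta_j(A):=\sum_{\nu(\fn)=j}\Fitt^0_R(X_\fn)\subseteq\Fitt^j_R(X_1),
\end{equation}
where the inclusion is \cite[Th.~5.2(iii)]{BSS2}.

\section{Kolyvagin systems and higher Fitting ideals}

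\subsection{Notation and hypotheses}
Let $\cO$ be the valuation ring of a finite extension of $\QQ_p$, with uniformizer $\varpi$ and residue field $\Bbbk$. Let $T$ be a free $\cO$-module of finite rank with a continuous action of $G_K$ that ramifies at finitely many places, and put $\ov T=T/\varpi T$.

Given a finite abelian $p$-extension $F/K$ with group $G$, put $\cT=T\otimes_\cO\cO[G]$. An element $g\in G_K$ acts on the second factor by the inverse of its image $\bar g\in G$. Let $S$ consist of the primes that divide $p$ or ramify in $F$ or in $T$. Put $L_m=FK_{p^m}K(T/p^mT)$ and $L_\infty=\bigcup_mL_m$. We fix $\cF$ to be either the canonical or the unramified Selmer structure \cite[Ex.~2.2 and 2.3]{BSS3}, and put
\[
X=H^1_{\cF^*}(K,\cT^\vee(1))^\vee,
\]
where $\vee$ denotes the Pontryagin dual.

We call $F$ `admissible' if the following hypotheses of \cite[\S3.1.3]{BSS3} hold. The last is labelled (H$_5^{\rm c}$) or (H$_5^{\rm u}$) there, according to the choice of $\cF$.
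\begin{itemize}
\item[(H$_1$)] $\ov T$ is irreducible.
\item[(H$_2$)] $T/(\tau-1)T\simeq\cO$ for some $\tau$ that fixes $FK_{p^\infty}$.
\item[(H$_3$)] $H^1(L_\infty/K,\ov T)=H^1(L_\infty/K,\ov T{}^*(1))=0$.
\item[(H$_4$)] Either $p>3$, or $\ov T$ and $\ov T{}^*(1)$ share no simple $\ZZ_p[G_K]$-subquotient.
\item[(H$_5^\cF$)] For all $\fq\in S$, multiplication by $\sum_{g\in G}g$ induces an injection of $H^1_{/\cF}(K_\fq,\ov T)$ into $H^1_{/\cF}(K_\fq,\cT/\varpi\cT)$.
\end{itemize}
Hypothesis (H$_5^\cF$) is vacuous if $F=K$. It also follows from the condition (H$_5$) that $H^0(K_\fq,\ov T{}^*(1))=0$ for all $\fq\in S$ (see \cite[Lem.~3.10]{BSS3}). For the optimality statement alone we use one more hypothesis.
\begin{itemize}
\item[(H$_6$)] Some $\sigma\in G_{K(\mu_p)}$ has no non-zero fixed vector in $\ov T$.
\end{itemize}

For admissible $F$, the structure induced on $\ov T$ from $\cT$ is the one induced from $T$ (cf.\ \cite[\S3.6]{BSS3}). To see this, note that the augmentation $\cT\to T$ and the norm map $T\to\cT$ both respect the local conditions. The first gives one inclusion, and the second gives the other by (H$_5^\cF$). Hence the spaces $\ov H=H^1_\cF(K,\ov T)$ and $\ov H{}'=H^1_{\cF^*}(K,\ov T{}^*(1))$ do not depend on $F$. Nor do the core rank $r=\dim\ov H-\dim\ov H{}'$ and the integer
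\[
z=\begin{cases}\dim_\Bbbk(\ov H\cap\ov H{}')&\text{if $\ov T\simeq\ov T{}^*(1)$ as $\Bbbk[G_K]$-modules,}\\0&\text{otherwise.}\end{cases}
\]
We assume that $r>0$. We put
\[
s(j,z)=\max\{0,\min\{j,\ z-r-j\}\},
\]
and write $\fc$ for the ideal of $\cO[G]$ generated by $\tr(g\mid T)\,\bar g^{-1}-\tr(g\mid T^*(1))\,\bar g$ for $g\in G_K$.

\subsection{Statement of the main result}
For admissible $F$ the module ${\rm KS}_r(\cT,\cF)$ of Kolyvagin systems is free of rank one over $\cO[G]$, and the regulator identifies it with the module of Stark systems \cite[Th.~3.6(ii)]{BSS3}. An element $\kappa$ is a compatible family of systems $\kappa^{(m)}$ for $\cT/p^m\cT$, and $I_j(\kappa)=\varprojlim_mI_j(\kappa^{(m)})$ (see \cite[Def.~5.24]{BSS2}).

\begin{theorem}\label{main}
Let $F$ be admissible, assume $r>0$, and let $\kappa$ be a basis of ${\rm KS}_r(\cT,\cF)$.
\begin{itemize}
\item[(i)] For every $j\ge0$ one has
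\[
\fc^{\,s(j,z)}\cdot\Fitt^j_{\cO[G]}(X)\subseteq I_j(\kappa)\subseteq\Fitt^j_{\cO[G]}(X).
\]
In particular, $I_j(\kappa)=\Fitt^j_{\cO[G]}(X)$ unless $0<j<z-r$.
\item[(ii)] For every $j\ge0$, the ideals $I_j(\kappa)$ and $\Fitt^j_{\cO[G]}(X)$ generate the same ideal of the maximal order $\fM$ of $\cO[G][1/p]$.
\item[(iii)] Assume {\rm(H$_6$)}. Then there is a finite elementary abelian $p$-extension $F_0/K$, split at all primes in $S$, with the following properties. The field $FF_0$ is admissible, and satisfies {\rm(H$_5$)} if $F$ does. After $F$ is replaced by $FF_0$, every system $\kappa'$ in ${\rm KS}_r(\cT,\cF)$ satisfies
\[
\fc^{\,s(j,z)-1}\cdot\Fitt^j_{\cO[G]}(X)\not\subseteq I_j(\kappa')\qquad\text{for all $j$ with }0<j<z-r.
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{iff}
Assume that $K$ is admissible, that $r>0$ and that {\rm(H$_6$)} holds, and fix $j\ge0$. Then a basis $\kappa$ satisfies $I_j(\kappa)=\Fitt^j_{\cO[G]}(X)$ for every admissible $F$ if and only if $j=0$ or $j\ge z-r$.
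\end{corollary}

\begin{remark}\

\noindent(i) Claims (i) and (ii) apply to the derivative $\cD_r(c)$ of an Euler system whenever this is a basis. The equality in \cite[Th.~3.6(iii)(b)]{BSS3} is the case $G=1$ of claim (ii). Suppose in addition that (H$_5$), (H$_6$) and the hypothesis (H$_0$) of \cite{BSS3} hold. Then \cite[Th.~3.6(iv)]{BSS3} gives an Euler system, over the maximal abelian pro-$p$ extension of $K$, whose derivative for $FF_0$ is a basis. For this system the inclusions in \cite[Th.~3.6(iii)(a), (c)]{BSS3} are equalities, while the inclusion in (iii)(b) there is strict exactly when $0<j<z-r$.

\noindent(ii) Hypothesis (H$_6$) only ensures a supply of admissible fields. If an admissible field ramifies at a prime $\fq\nmid p$ at which $T$ is unramified, then $\sigma=\Fr_\fq$ satisfies (H$_6$), by \cite[Th.~3.14(iv)(c)]{BSS3}.
\end{remark}

We deduce claims (i) and (ii) from the next result, which is not restricted to group rings. Claim (iii) is proved in \S\ref{sharp}.

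\begin{theorem}\label{finite}
Assume Hypothesis \ref{hyp}. Then for all $j\ge0$ one has
\[
\fc(A)^{s(j,z(1))}\cdot\Fitt^j_R(X_1)\subseteq\Theta_j(A).
\]
Moreover $\Theta_j(A)R'=\Fitt^j_R(X_1)R'$ for every homomorphism from $R$ to a finite local principal ideal ring $R'$.
\end{theorem}

\subsection{Preliminary observations}
In this subsection and the next we assume Hypothesis \ref{hyp} and fix $\fn\in\cN$. Restricting cocycles to $G_L$ gives a homomorphism
\[
{\rm ev}:G_L\to\Hom_R(H'_\fn,A')\oplus\Hom_R(H_\fn,A)=(X_\fn\otimes_RA')\oplus(Y_\fn\otimes_RA).
\]
Let $\Gamma$ be the $R$-span of its image. It is stable under $G_K$.

\begin{lemma}\label{goursat}\
\begin{itemize}
\item[(i)] $\Gamma$ projects onto each of the two summands, and contains $0\oplus\fc(A)(Y_\fn\otimes_RA)$.
\item[(ii)] If $\ov A=\ov A{}'$, then the image of $\Gamma$ in $\Hom_\Bbbk(\ov H{}'_\fn,\ov A)\oplus\Hom_\Bbbk(\ov H_\fn,\ov A)$ consists of all pairs of maps that agree on $Z_\fn$.
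\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be a finite-dimensional subspace of $H^1(K,\ov A)$. The image of $G_L$ spans a $\Bbbk[G_K]$-submodule of $\Hom_\Bbbk(N,\ov A)$. As $\ov A$ is absolutely irreducible, this submodule is $\Hom_\Bbbk(N/N_0,\ov A)$ for some subspace $N_0$. Then $N_0\subseteq H^1(L/K,\ov A)=0$, so the image of $G_L$ spans all of $\Hom_\Bbbk(N,\ov A)$. The same argument applies to $\ov A{}'$. By Lemma \ref{base} and Nakayama's lemma this proves the surjectivity in (i). Taking $N=\ov H_\fn+\ov H{}'_\fn$ proves (ii).

The rest is a standard Goursat argument. The maps $\rho:R[G_K]\to\End_R(A)$ and $\rho':R[G_K]\to\End_R(A')$ are onto, by Burnside's theorem and Nakayama's lemma. So $\rho(\ker\rho')$ is a two-sided ideal, and equals $\fb\End_R(A)$ for an ideal $\fb$ of $R$. If $\fb\ne R$, then $\rho$ induces an isomorphism of matrix algebras $\End(A'/\fb A')\simeq\End(A/\fb A)$ over the local ring $R/\fb$. By the Skolem--Noether theorem it preserves traces. Hence $\fc(A)\subseteq\fb$ in all cases. For each $a\in\fc(A)$ there is therefore an element of $R[G_K]$ that acts as $0$ on $A'$ and as $a$ on $A$. Applying it to $\Gamma$ completes the proof.
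\end{proof}

Let $\Gamma_\tau$ be the image of $\Gamma$ in $X_\fn\oplus Y_\fn$ under $\lambda'\oplus\lambda$. Call a prime $\fq\in\cP$ that does not divide $\fn$ `useful' if either $z(\fn)\le1$ or $\ov v_\fq$ is non-zero on $Z_\fn$.

\begin{lemma}\label{cheb}
Let $\fq$ run over the useful primes outside any given finite set. There are infinitely many such primes, and they have the following properties.
\begin{itemize}
\item[(i)] $z(\fn\fq)\le\max\{z(\fn)-1,2\}$.
\item[(ii)] The elements $u_\fq$ generate $X_\fn$, and the elements $v_\fq$ generate $Y_\fn$.
\item[(iii)] The $R$-span $\cS\subseteq X_\fn\otimes_RY_\fn$ of the elements $u_\fq\otimes v_\fq$ contains $u\otimes\tilde v+\tilde u\otimes v$ for all $(u,v)$ and $(\tilde u,\tilde v)$ in $\Gamma_\tau$. In particular, $\cS\supseteq\fc(A)(X_\fn\otimes_RY_\fn)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) we may assume that $\ov A=\ov A{}'$. The kernel of $Z_{\fn\fq}\to H^1_{\rm tr}(K_\fq,\ov A)$ lies in $Z_\fn\cap\ker\ov v_\fq$. This settles the case $z(\fn)\le1$. Otherwise some class in $Z_\fn\subseteq\ov H{}'_\fn$ generates $H^1_f(K_\fq,\ov A{}')$. Pairing with it, the reciprocity law shows that every class in $\ov H_{\fn\fq}$ is finite as well as transverse at $\fq$, and so vanishes at $\fq$. Hence $z(\fn\fq)\le z(\fn)-1$.

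Let $\Delta=(\lambda'\oplus\lambda)({\rm ev}(G_L))$. This is a subgroup that spans $\Gamma_\tau$ over $R$. Let $w_0\in X_\fn\oplus Y_\fn$ be given by evaluation at $\tau$. A cocycle satisfies $c(g\tau)=c(g)+c(\tau)$ for $g\in G_L$. So, by the Chebotarev density theorem, each element of $w_0+\Delta$ equals $(u_\fq,v_\fq)$ for infinitely many $\fq\in\cP$ and suitable choices of $\Fr_\fq$.

If $z(\fn)\ge2$, then the image of $\Delta$ in $Z_\fn^*$ spans that space and so has at least $p^2>4$ elements. In every case, given $w=(u,v)$ and $\tilde w=(\tilde u,\tilde v)$ in $\Delta$, we can therefore choose $x\in w_0+\Delta$ so that $x$, $x+w$, $x+\tilde w$ and $x+w+\tilde w$ all come from useful primes. Taking a first difference proves (ii), by Lemma \ref{goursat}(i). The alternating sum of the four tensors $u_\fq\otimes v_\fq$ is $u\otimes\tilde v+\tilde u\otimes v$. This expression is $R$-bilinear in $w$ and $\tilde w$, which gives the first part of (iii). For the second part take $\tilde w\in0\oplus\fc(A)Y_\fn$.
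\end{proof}

\subsection{The effect of one prime}

\begin{proposition}\label{step}
Let $j\ge1$ and put $J=\sum_\fq\Fitt_R^{j-1}(X_{\fn\fq})$, where $\fq$ runs over the useful primes outside a sufficiently large finite set. Then $J\subseteq\Fitt^j_R(X_\fn)$, and the following claims hold.
\begin{itemize}
\item[(i)] $\fc(A)\Fitt^j_R(X_\fn)\subseteq J$.
\item[(ii)] If $z(\fn)<2j+r$, then $J=\Fitt^j_R(X_\fn)$.
\item[(iii)] $JR'=\Fitt^j_R(X_\fn)R'$ for every $R\to R'$ as in Theorem \ref{finite}.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a core vertex $\fd$ divisible by $\fn$ with $N:=\nu(\fd)\ge j$, and exclude its prime factors. Put $d=N-j$ and let $M$ be as in (\ref{pres}). Then $\Fitt^j_R(X_\fn)=D_d(M)$. By Lemma \ref{border},
\[
J=\sum_\fq D_{d+2}(M_\fq),\qquad M_\fq=\begin{pmatrix}M&\hat u_\fq\\ \hat v_\fq&w_\fq\end{pmatrix},
\]
where $\hat u_\fq\in Q$ and $\hat v_\fq\in P^*$ lift $u_\fq$ and $v_\fq$. Expanding minors shows that $J\subseteq D_d(M)$.

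We first prove that
\begin{equation}\label{lower}
D_{d+1}(M)\subseteq J.
\end{equation}
Fix $d+1$ rows and $d+2$ columns of $M$, and append the corresponding entries of a row vector $v\in P^*$. The determinant is linear in $v$. It lies in $J$ if $v$ is a row of $M$ or one of the $\hat v_\fq$. These vectors generate $P^*$ by Lemma \ref{cheb}(ii), so the determinant lies in $J$ for all $v$. Since $r>0$, any $d+1$ columns of $M$ can be extended to $d+2$ columns. Taking $v$ to be a coordinate vector now gives (\ref{lower}).

For a set $I$ of $d+1$ rows and a set $I'$ of $d+1$ columns, consider the bilinear map
\[
Q\times P^*\to D_d(M),\qquad(u,v)\mapsto\det\begin{pmatrix}M_{I,I'}&u_I\\v_{I'}&0\end{pmatrix}.
\]
Its value lies in $D_{d+1}(M)$ if $u$ is a column of $M$ or $v$ is a row of $M$. By (\ref{lower}) it induces a homomorphism
\[
\delta_{I,I'}:X_\fn\otimes_RY_\fn\to D_d(M)/J .
\]
Its value at $(\hat u_\fq,\hat v_\fq)$ differs from a minor of $M_\fq$ by $w_\fq\det M_{I,I'}$, so $\delta_{I,I'}$ vanishes on $\cS$. The images of the maps $\delta_{I,I'}$ generate $D_d(M)/J$. Hence (i) follows from Lemma \ref{cheb}(iii).

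To prove (ii) we may, by (i), assume that $\ov A=\ov A{}'$. Put $n=\dim\ov H{}'_\fn$ and $z=z(\fn)$. If $j>n$, then $D_{d+1}(M)=R$ and we are done, so suppose that $j\le n$. Choose bases of $\ov H{}'_\fn$ and $\ov H_\fn$ that begin with the same basis of $Z_\fn$. Let $x_1,\dots,x_n$ and $y_1,\dots,y_{n+r}$ be the dual bases. By Lemma \ref{goursat}(ii), the reduction of $\Gamma_\tau$ contains $(x_a,y_a)$ for $a\le z$, and contains $(x_a,0)$ and $(0,y_b)$ for $a,b>z$. As $p$ is odd, Lemma \ref{cheb}(iii) shows that the reduction of $\cS$ contains
\begin{equation}\label{pairs}
x_a\otimes y_b\qquad\text{whenever $a=b$ or $a>z$ or $b>z$.}
\end{equation}

Choose bases of $P$ and $Q$ so that $M=\diag(M_0,1)$, where $M_0$ is an $n\times(n+r)$ matrix with entries in $\fm$ whose rows and columns correspond to lifts of the $x_a$ and the $y_b$. Then $D_d(M)$ is generated by the minors obtained by deleting $j$ rows and $j+r$ columns of $M_0$. Since $2j+r>z$, the two sets of deleted indices cannot be disjoint subsets of $\{1,\dots,z\}$. So some deleted row $a$ and some deleted column $b$ satisfy (\ref{pairs}). Up to sign, the minor is the value of a map $\delta_{I,I'}$ on the lift of $x_a\otimes y_b$, and therefore lies in $J+\fm D_d(M)$. Claim (ii) follows by Nakayama's lemma.

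To prove (iii), choose bases over $R'$ in which $M=(\diag(a_1,\dots,a_N)\mid0)$ with $a_1\mid\cdots\mid a_N$. If $a_N$ is a unit, then $JR'=R'$ by (\ref{lower}). Otherwise the last coordinates on $Q\otimes R'$ and $P^*\otimes R'$ induce non-zero maps $\alpha$ and $\alpha'$ from $X_\fn$ and $Y_\fn$ to the residue field of $R'$. A group is not the union of two proper subgroups, so some $(u,v)\in\Gamma_\tau$ has $\alpha(u)\alpha'(v)\ne0$. As $2u\otimes v\in\cS$, some useful $\fq$ has $\alpha(u_\fq)\alpha'(v_\fq)\ne0$. The minor of $M_\fq$ with rows $1,\dots,d,N,N+1$ and columns $1,\dots,d,N+r,N+r+1$ is then a unit multiple of $a_1\cdots a_d$, which generates $D_d(M)R'$.
\end{proof}

\subsection{The proofs of Theorem \ref{finite} and Theorem \ref{main}(i), (ii)}
We show by induction on $j$ that, for every $\fn$,
\[
\fc(A)^{s(j,z(\fn))}\Fitt^j_R(X_\fn)\subseteq\sum_{\fn\fl\in\cN,\ \nu(\fl)=j}\Fitt^0_R(X_{\fn\fl}).
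\]
The case $j=0$ is trivial. Let $j\ge1$ and put $z=z(\fn)$. The function $s$ is non-decreasing in its second variable, and $s(i,2)=0$ for all $i$ because $r>0$. So Lemma \ref{cheb}(i) gives, for useful $\fq$,
\[
s(j-1,z(\fn\fq))\le s(j-1,z-1)=\begin{cases}s(j,z)&\text{if }z<2j+r,\\s(j,z)-1&\text{if }z\ge2j+r.\end{cases}
\]
The inductive step follows from Proposition \ref{step}(ii) in the first case and from Proposition \ref{step}(i) in the second. The same induction, using Proposition \ref{step}(iii) and (\ref{theta}), proves the assertion about $R'$. This proves Theorem \ref{finite}.

Now let $F$ be admissible, and take $R=\cO[G]/p^m$, $A=\cT/p^m\cT$ and $L=L_m$. Parts (a) and (b) of Hypothesis \ref{hyp} are clear, and (H$_3$) gives (c) for $i=1$. If (c) failed for $i=0$, then $\ov T$ or $\ov T{}^*(1)$ would be trivial. This contradicts (H$_3$), since $L_\infty$ contains a $\ZZ_p$-extension of $K$. Part (d) holds by \cite[Th.~3.14 and Rem.~3.13]{BSS3}. Moreover $z(1)=z$, $\fc(A)=\fc R$, and $X_1\simeq X/p^mX$ by \cite[Cor.~3.8]{BSS2}.

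Let $J_m$ be the preimage of $\Theta_j(A)$ in $\cO[G]$. These ideals decrease with $m$, and their intersection is $I_j(\kappa)$. Theorem \ref{main}(i) thus follows from Theorem \ref{finite} and (\ref{theta}). By compactness, for each $m$ there is an $m'$ with $J_{m'}\subseteq I_j(\kappa)+p^m\cO[G]$. Applying Theorem \ref{finite} to the local factors of $\fM/p^{m'}\fM$ gives
\[
\Fitt^j_{\cO[G]}(X)\fM\subseteq J_{m'}\fM\subseteq I_j(\kappa)\fM+p^m\fM .
\]
Since $m$ is arbitrary, Theorem \ref{main}(ii) follows. \qed

\section{The existence of extremal fields}\label{sharp}

In this section we prove Theorem \ref{main}(iii). We fix an admissible field $F$ and an element $\sigma$ as in (H$_6$). We may assume that $\ov T\simeq\ov T{}^*(1)$, as otherwise one can take $F_0=K$. Put $n=\dim\ov H{}'$. We shall enlarge $F$ until the presentation matrix of $X$ is generic to leading order.

\subsection{Auxiliary fields}
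Fix a finite set of places $\Sigma$ that contains $S$ and the archimedean places, and for which the ring of $\Sigma$-integers of $K$ has class number one. Let $\cQ$ be the set of primes $\fq\notin\Sigma$ that split completely in $K(\mu_p)$ and satisfy $H^0(K_\fq,\ov T)=0$. For such $\fq$, local duality and the Euler characteristic formula give $H^i(K_\fq,\ov T)=0$ for all $i$. The same then holds for any successive extension of copies of $\ov T$.

Let $\cC$ be the group of continuous homomorphisms $G_K\to\FF_p$ that vanish on the decomposition groups at $\Sigma$ and are unramified outside $\cQ$. A field cut out by finitely many elements of $\cC$ will be called `auxiliary'.

\begin{lemma}\label{aux}
An auxiliary field $F_0$ is linearly disjoint from $L_\infty$ over $K$. The field $FF_0$ is admissible, and satisfies {\rm(H$_5$)} if $F$ does.
\end{lemma}

\begin{proof}
The abelian extension $F_0\cap L_\infty$ of $K$ is unramified outside $\Sigma$ and split at $\Sigma$, and so is trivial. Put $G_0=\Gal(F_0/K)$. We can change $\tau$ so that it fixes $F_0$ without changing it on $L_\infty$, which gives (H$_2$). Hypothesis (H$_3$) follows from the inflation-restriction sequence, because $\Hom(G_0,H^0(K,\ov T))=0$.

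At a prime of $S$ the new induced representation, with its local condition, is a direct sum of $\#G_0$ copies of the old one. The map in (H$_5^\cF$) is the old map followed by the diagonal, and so is injective. At the primes that ramify in $F_0$ all cohomology of $\ov T$ vanishes. This proves (H$_5^\cF$) and the claim about (H$_5$).
\end{proof}

Let $(B,\fm_B)$ be a finite local $\Bbbk$-algebra with residue field $\Bbbk$. Let $\Psi:G_K\to B^\times$ be a character that factors through an auxiliary field $F_0$. Then $A_\Psi=\ov T\otimes_\Bbbk B(\Psi)$ is the base change of the induced representation for $FF_0$ along a homomorphism
\begin{equation}\label{spec}
\cO[\Gal(FF_0/K)]/p\to B .
\end{equation}
The $B$-spans of the images of the local conditions define a Selmer structure on $A_\Psi$. It is $H^1_\cF(K_v,\ov T)\otimes_\Bbbk B$ at $v\in\Sigma$, zero at $v\in\cQ$, and unramified elsewhere. In particular, its Selmer module $H_\Psi$ and dual Selmer module $H'_\Psi$ do not depend on $F_0$.

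By a `presentation for $F_0$' we mean a map $M:P\to Q$ as in (\ref{pres}), formed with $\fn=1$ and any core vertex $\fd$ for the induced representation of $FF_0$ modulo $p$. The primes dividing $\fd$ split completely in $F_0$.

\begin{definition}
The pair $(B,\Psi)$ is a `free deformation in $e$ variables' if
\[
B=\Bbbk[\epsilon_1,\dots,\epsilon_e]/(\epsilon_1^2,\dots,\epsilon_e^2),\qquad\Psi=\prod_{i=1}^e(1+\epsilon_i\chi_i)
\]
with $\chi_1,\dots,\chi_e\in\cC$ linearly independent, and $H_\Psi$ and $H'_\Psi$ are free over $B$ of ranks $n+r$ and $n$.
\end{definition}

For $B$ and $\Psi$ of the displayed form, $B$ is self-injective and (\ref{spec}) is onto. By Lemma \ref{base}, $A_\Psi$ satisfies Hypothesis \ref{hyp}, and the kernel and cokernel of $M\otimes B$ are $H_\Psi$ and $(H'_\Psi)^*$. We also have
\begin{equation}\label{cmax}
\fc(A_\Psi)=\fm_B .
\end{equation}
Indeed, by Lemma \ref{aux} there is $g\in G_K$ with $\tr(g\mid\ov T)\ne0$ and $\Psi(g)=1+\epsilon_i$. The traces of $g$ on $A_\Psi$ and $A'_\Psi$ differ by $2\epsilon_i\tr(g\mid\ov T)$.

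\subsection{Prescribing Bockstein maps}

\begin{proposition}\label{bock}
Let $(B,\Psi)$ be a free deformation. There is a finite set $\Sigma_1\supseteq\Sigma$, containing the primes at which $\Psi$ ramifies, with the following property. If $\cC_1\subseteq\cC$ is the subgroup of characters that vanish on the decomposition groups at $\Sigma_1$, then there is a $B$-linear map
\[
\cC_1\otimes_{\FF_p}B\to\Hom_B(H_\Psi,(H'_\Psi)^*),\qquad\chi\mapsto\beta_\chi,
\]
that satisfies the three conditions below.
\begin{itemize}
\item[(i)] Let $F_0$ be any auxiliary field through which $\Psi$ and $\chi$ factor, and let $M$ be any presentation for $F_0$. Extend scalars to $B_1=B[t]/(t^2)$ by the character $\Psi_1=\Psi\cdot(1+t\chi)$. If $\tilde c\in P\otimes B_1$ lifts $c\in H_\Psi$, then $M\tilde c=tx$, where $x\in Q\otimes B$ maps to $\beta_\chi(c)$.
\item[(ii)] There is a non-zero $\chi\in\cC_1$ with $\beta_\chi=0$.
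\item[(iii)] Every element of $\fm_B\Hom_B(H_\Psi,(H'_\Psi)^*)$ has the form $\beta_\chi$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix cocycles that represent bases of $H_\Psi$ and $H'_\Psi$, and let $c$ and $c'$ run over them. Write $\langle\ ,\ \rangle$ for the pairing $A_\Psi\times A'_\Psi\to B(1)$. The class of $c\cup c'$ in $H^2(K,\mu_p)\otimes B$ is everywhere locally trivial, and hence is zero. So we can choose a continuous cochain $b=b_{c,c'}:G_K\to B(1)$ with $db=c\cup c'$, that is,
\begin{equation}\label{db}
b(gh)=b(g)+gb(h)-\langle c(g),gc'(h)\rangle .
\end{equation}
Choose a finite Galois extension $E/K$ that contains $K(A_\Psi)$ and $\mu_p$, and through which all the cochains $c$, $c'$ and $b$ factor. Let $\Sigma_1$ consist of $\Sigma$ and the primes that ramify in $E$. Let $E'$ be obtained from $E$ by adjoining the $p$-th roots of all $\Sigma_1$-units of $K$. By the Chebotarev density theorem we may choose decomposition groups $G_\fq$ at the primes $\fq\notin\Sigma_1$ so that each element of $\Gal(E'/K)$ equals $\Fr_\fq$ for infinitely many $\fq$.

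For $\fq\in\cQ\setminus\Sigma_1$ there is a unique $a_\fq\in A_\Psi$ with $c|_{G_\fq}=da_\fq$. Then $f_\fq=b-a_\fq\cup c'$ is an unramified $1$-cocycle on $G_\fq$ with values in $B(1)$. We define
\begin{equation}\label{beta}
\beta_\chi(c)(c')=\sum_{\fq\in\cQ\setminus\Sigma_1}\inv_\fq(\chi\cup f_\fq)\in B .
\end{equation}
Only the primes at which $\chi$ ramifies contribute to this sum.

\smallskip
We prove (i). The image of $x$ in $(H'_\Psi)^*$ depends only on $c$, and does so linearly, so it suffices to treat our basis elements. The image of $\tilde c$ in $H^1(K,A_{\Psi_1})$ satisfies the local conditions away from $\fd$. It is represented by a cocycle $c+ty$, where $y$ is a cochain with values in $A_\Psi$. The cocycle relation reads $dy=-\chi\cup c$. It follows that
\[
\zeta=y\cup c'-\chi\cup b
\]
is a $2$-cocycle with values in $B(1)$. We compute its invariant at each place $v$.

If $v\mid\fd$, then $\chi$ vanishes locally at $v$. So $y$ is a local cocycle, it represents the $v$-component of $x$, and $\inv_v\zeta=\inv_v(y\cup c')$. The sum of these invariants is the value at $c'$ of the image of $x$.

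If $v\in\Sigma_1$ and $v\nmid\fd$, then again $\chi$ vanishes locally. The module $A_{\Psi_1}$ and its local condition split locally into two copies of those of $A_\Psi$. So $y$ satisfies the local condition at $v$, and $\inv_v\zeta=0$.

If $v\notin\Sigma_1\cup\cQ$ and $v\nmid\fd$, then all the cochains involved are unramified at $v$, and so $\inv_v\zeta=0$.

If $v=\fq\in\cQ\setminus\Sigma_1$, then $H^1(K_\fq,A_{\Psi_1})=0$. Hence $c+ty=d(a_\fq+ta')$ on $G_\fq$ for some $a'\in A_\Psi$, which means that $y=da'+\chi\cup a_\fq$. Thus $\zeta=d(a'\cup c')-\chi\cup f_\fq$ on $G_\fq$.

The invariants of $\zeta$ sum to zero. Comparing with (\ref{beta}) gives (i).

\smallskip
Next let $g,h\in G_K$ act trivially on $A_\Psi$ and $\mu_p$. We claim that there is a non-zero $\chi\in\cC_1$ such that, for all $c$ and $c'$,
\begin{equation}\label{comm}
\beta_\chi(c)(c')=\langle c(h),c'(g)\rangle-\langle c(g),c'(h)\rangle .
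\end{equation}
Put $\gamma=ghg^{-1}h^{-1}$. Then $c(\gamma)=c'(\gamma)=0$, so (\ref{db}) gives $b(\gamma\phi)=b(\gamma)+b(\phi)$ for all $\phi\in G_K$. In particular $b(\gamma)=b(gh)-b(hg)$, which is the right hand side of (\ref{comm}).

Choose distinct primes $\fq_1,\fq_2\notin\Sigma_1$ whose Frobenius elements in $\Gal(E'/K)$ are $\gamma\sigma$ and $\sigma$. They belong to $\cQ$ by (H$_6$). From the formula
\[
f_\fq(\Fr_\fq)=b(\Fr_\fq)-\langle(\Fr_\fq-1)^{-1}c(\Fr_\fq),c'(\Fr_\fq)\rangle
\]
we obtain $f_{\fq_1}(\Fr_{\fq_1})-f_{\fq_2}(\Fr_{\fq_2})=b(\gamma)$.

Fix an isomorphism of groups $\mu_p\simeq\FF_p$. Let $\psi_i:\cO_{K_{\fq_i}}^\times\to\FF_p$ be the power residue symbol, which sends $u$ to $\Fr_{\fq_i}(u^{1/p})/u^{1/p}$. The element $\gamma$ acts trivially on every abelian extension of $K(\mu_p)$, so $\psi_1$ and $\psi_2$ agree on the $\Sigma_1$-units. The $\Sigma_1$-class group is trivial. Class field theory therefore gives a character $\chi\in\cC_1$ that ramifies exactly at $\fq_1$ and $\fq_2$, and restricts to $\psi_1$ and $-\psi_2$ on the local units there.

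The invariant of the cup product of $\chi$ with the Kummer class of a local unit $u$ is $\chi(u)$, up to a universal sign. These Kummer classes span the unramified classes. Hence
\[
\beta_\chi(c)(c')=\pm\bigl(f_{\fq_1}(\Fr_{\fq_1})-f_{\fq_2}(\Fr_{\fq_2})\bigr)=\pm b(\gamma),
\]
with a sign independent of $c$ and $c'$. After changing the sign of $\chi$ if necessary, this is (\ref{comm}).

Taking $g=h=1$ proves (ii). For (iii), apply Lemma \ref{goursat} to $A_\Psi$. The right hand side of (\ref{comm}) is $B$-bilinear in ${\rm ev}(g)$ and ${\rm ev}(h)$. So the image of $\beta$ contains the form
\[
(c,c')\mapsto\langle\phi_2(c),\phi_1'(c')\rangle-\langle\phi_1(c),\phi_2'(c')\rangle
\]
for all $(\phi_1',\phi_1)$ and $(\phi_2',\phi_2)$ in $\Gamma$. By Lemma \ref{goursat}(i) and (\ref{cmax}) we may take $\phi_1'$ to be arbitrary, $\phi_2'$ to be zero, and $\phi_2$ to be any element of $\fm_B\Hom_B(H_\Psi,A_\Psi)$. As $H_\Psi$ and $H'_\Psi$ are free, these forms span all bilinear forms with values in $\fm_B$.
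\end{proof}

\begin{corollary}\label{free}
Free deformations in $e$ variables exist for every $e\ge0$.
\end{corollary}

\begin{proof}
The case $e=0$ is trivial. Given a free deformation $(B,\Psi)$, take $\chi$ as in Proposition \ref{bock}(ii). It ramifies outside $\Sigma_1$, and so is independent of the characters that define $\Psi$. In the notation of Proposition \ref{bock}(i), write $M\otimes B_1=\diag(M_1,1)$ with $M_1$ of size $n\times(n+r)$. The cokernel of $M_1$ modulo $t$ is free of rank $n$, so $M_1\equiv0$ modulo $t$. Then $M_1=t\beta_\chi=0$. Hence $(B_1,\Psi_1)$ is a free deformation.
\end{proof}

\subsection{The proof of Theorem \ref{main}(iii)}
Take a free deformation $(B,\Psi)$ in $2n$ variables. Choose bases of $\ov H{}'$ and $\ov H$ that begin with the same basis of $\ov H\cap\ov H{}'$. Lift the dual of the first to a basis of $(H'_\Psi)^*$, and lift the second to a basis of $H_\Psi$.

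For $1\le a\le n$ and $1\le b\le n+r$, Proposition \ref{bock}(iii) gives $\chi_{ab}\in\cC_1\otimes B$ such that the matrix of $\beta_{\chi_{ab}}$ has $\epsilon_a$ in position $(a,b)$ and zeros elsewhere. Let $F_0$ be an auxiliary field through which $\Psi$ and all the $\chi_{ab}$ factor. We show that it has the required property. Using Lemma \ref{aux}, we replace $F$ by $FF_0$ in the notation $G$, $\cT$, $X$ and $\fc$.

Put $C=B[t_{ab}]/(t_{ab}^2)$, with maximal ideal $\fm_C$, and let $\ft$ be the ideal generated by the $t_{ab}$. The character $\Psi\prod_{a,b}(1+t_{ab}\chi_{ab})$ makes $C$ an $\cO[G]$-algebra. For any presentation $M$ for $F_0$ we can write $M\otimes C=\diag(M_1,1)$, where $M_1\equiv0$ modulo $\ft$ and the bases for $M_1$ lift those chosen above. Setting all but one of the $t_{ab}$ equal to zero and applying Proposition \ref{bock}(i), we find that
\begin{equation}\label{generic}
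M_1\equiv M^{\rm lin}:=(\epsilon_at_{ab})_{a,b}\pmod{\ft^2}.
\end{equation}

Fix $j$ with $0<j<z-r$, and put $s=s(j,z)$ and $d=n-j$. Thus $1\le s\le j$, $j+r+s\le z$ and $d\ge1$. Let $\Lambda$ be the exterior algebra over $C$ on generators $x_1,\dots,x_n$ of bidegree $(1,0)$ and $y_1,\dots,y_{n+r}$ of bidegree $(0,1)$. We regard elements of $\Lambda^{1,0}$ as columns and elements of $\Lambda^{0,1}$ as rows. Define a $C$-linear map $\mu:\Lambda^{j,j+r}\to\ft^d$ by
\[
\mu(u_1\cdots u_j\,v_1\cdots v_{j+r})=\det\begin{pmatrix}M^{\rm lin}&(u_i)_i\\(v_i)_i&0\end{pmatrix}.
\]
On the monomial with index sets $I$ and $I'$ it takes the value
\[
\mu(x_Iy_{I'})=\pm\Bigl(\prod_{a\notin I}\epsilon_a\Bigr)\det(t_{ab})_{a\notin I,\,b\notin I'} .
\]
Different pairs $(I,I')$ involve disjoint sets of square-free monomials in the $t_{ab}$, and such monomials form a $B$-basis of $C$. The annihilator of $\prod_{a\notin I}\epsilon_a$ in $B$ lies in $(\epsilon_1,\dots,\epsilon_n)$. Therefore, with $\fb=\ft+(\epsilon_1,\dots,\epsilon_n)$,
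\begin{equation}\label{indep}
\mu(\xi)\in\ft^{d+1}\ \Longrightarrow\ \xi\in\fb\Lambda^{j,j+r}.
\end{equation}

Call a column $u$ and a row $v$ `matched' if their first $z$ coordinates agree modulo $\fm_C$. Let $\cE\subseteq\Lambda^{j,j+r}$ be the $C$-span of the products $u_1v_1\cdots u_jv_j\,y_{b_1}\cdots y_{b_r}$ in which every pair $(u_i,v_i)$ is matched.

\begin{lemma}\label{upper}
Every $\kappa'\in{\rm KS}_r(\cT,\cF)$ satisfies $I_j(\kappa')C\subseteq\mu(\cE)+\ft^{d+1}$.
\end{lemma}

\begin{proof}
The image of $I_j(\kappa')$ modulo $p$ lies in $\Theta_j(\cT/p\cT)$. So it suffices to bound $\Fitt^0(X_\fn)C$ for $\fn=\fq_1\cdots\fq_j$. By Lemma \ref{cheb}(ii) there are finitely many primes $\fq\nmid\fn$ for which the $u_\fq$ generate $X_1$. Their product is a core vertex prime to $\fn$.

Apply Lemma \ref{border} to the resulting presentation of $X_1$, and clear the identity block. This shows that $X_\fn\otimes C$ is presented by an $(n+j)\times(n+r+j)$ matrix
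\[
\begin{pmatrix}M_1&U\\V&W\end{pmatrix}.
\]
The $i$-th column $u_i$ of $U$ and the $i$-th row $v_i$ of $V$ reduce to $\ov u_{\fq_i}$ and $\ov v_{\fq_i}$. They are matched, by (\ref{agree}).

Each term in the expansion of a maximal minor takes $n$ entries from the top $n$ rows. At least $d$ of these come from $M_1$. If exactly $d$ do, then the term uses every column of $U$ and no entry of $W$. By (\ref{generic}), the minor is therefore congruent modulo $\ft^{d+1}$ either to zero or to $\pm\mu(u_1v_1\cdots u_jv_j\,y_{b_1}\cdots y_{b_r})$, where $b_1,\dots,b_r$ are the omitted columns of $M_1$.
\end{proof}

Let $\pi$ be the algebra endomorphism of $\Lambda$ that sends $x_a$ to $x_a+y_a$ and fixes $y_a$ for $a\le z$, and kills the other generators. Put $w=j+r+s\le z$. For $\xi\in\Lambda^{j,j+r}$ let $\ell(\xi)$ be the coefficient of $x_1\cdots x_{j-s}\,y_1\cdots y_w$ in $\pi(\xi)$.

A linear form has square zero in $\Lambda$. So if $u$ and $v$ are matched, then
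\[
\pi(uv)\in\Lambda^{1,1}+\fm_C\Lambda^{0,2}.
\]
To obtain $x$-degree $j-s$ from a product of $j$ such factors, one must use the second summand $s$ times. Hence
\begin{equation}\label{ellE}
\ell(\cE)\subseteq\fm_C^{\,s}.
\end{equation}
On the other hand, the monomial $\xi_0=x_1\cdots x_j\cdot y_1\cdots y_{j-s}\cdot y_{j+1}\cdots y_w$ has bidegree $(j,j+r)$ and satisfies $\ell(\xi_0)=\pm1$.

Suppose now that $\fc^{s-1}\Fitt^j_{\cO[G]}(X)\subseteq I_j(\kappa')$. Put $\eta=\epsilon_{n+1}\cdots\epsilon_{n+s-1}$, with $\eta=1$ if $s=1$. By (\ref{cmax}), $\fc^{s-1}C$ contains an element congruent to $\eta$ modulo $\ft$. By (\ref{generic}), $\Fitt^j_{\cO[G]}(X)C=D_d(M_1)$ contains an element congruent to $\mu(\xi_0)$ modulo $\ft^{d+1}$. So Lemma \ref{upper} gives $\xi\in\cE$ with $\mu(\eta\xi_0-\xi)\in\ft^{d+1}$. From (\ref{indep}) and (\ref{ellE}) we deduce that
\[
\pm\eta=\ell(\eta\xi_0)\in\fm_C^{\,s}+\fb .
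\]
This is impossible, because $\eta$ is a non-zero monomial of degree $s-1$ in the graded ring
\[
C/\fb=\Bbbk[\epsilon_{n+1},\dots,\epsilon_{2n}]/(\epsilon_{n+1}^2,\dots,\epsilon_{2n}^2).
\]
This proves Theorem \ref{main}(iii). Corollary \ref{iff} follows from claim (i) and from claim (iii) with $F=K$. \qed

\section{Elliptic curves}

\subsection{Statement of the main result}
Let $E$ be an elliptic curve over $K=\QQ$ and let $p>3$. Assume that the image of $G_\QQ$ on the Tate module $T=T_p(E)$ contains ${\rm SL}_2(\ZZ_p)$, and let $\cF$ be the canonical structure. Hypotheses (H$_1$)--(H$_4$) then hold for every finite abelian $p$-extension $F/\QQ$, by \cite[Lem.~6.17]{BSS3}. In particular $\QQ$ is admissible, as is any $F$ such that $E(\QQ_\ell)[p]=0$ for all $\ell\in S$. One has $r=1$, and $X$ is the dual of the strict Selmer group ${\rm Sel}^{\rm str}_p(E/F)$ (see \cite[Th.~3.6(ii) and Ex.~2.7(ii)]{BSS3}). Write $I_G$ for the augmentation ideal of $\ZZ_p[G]$, and put
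\[
n=\dim_{\FF_p}{\rm Sel}_p^{\rm str}(E/\QQ)[p].
\]

\begin{theorem}\label{ell}\
\begin{itemize}
\item[(i)] Let $F$ be admissible, let $\kappa$ be a basis of ${\rm KS}_1(\cT,\cF)$ and let $j\ge0$. Then, with $s=\max\{0,\min\{j,n-1-j\}\}$, one has
\[
I_G^{\,s}\cdot\Fitt^j_{\ZZ_p[G]}({\rm Sel}^{\rm str}_p(E/F)^\vee)\subseteq I_j(\kappa)\subseteq\Fitt^j_{\ZZ_p[G]}({\rm Sel}^{\rm str}_p(E/F)^\vee).
\]
\item[(ii)] There is an admissible $F$, with $G$ elementary abelian, for which $s$ is the least possible exponent in {\rm(i)} for every $j$.
\item[(iii)] The second inclusion in {\rm(i)} is an equality for all admissible $F$ and all $j$ if and only if $n\le2$. For the field in {\rm(ii)} it is strict whenever $1\le j\le{\rm rank}(E(\QQ))-3$.
\end{itemize}
\end{theorem}

\begin{remark}
Under conditions (a)--(e) of \cite[Th.~6.11]{BSS3}, the derivative of Kato's Euler system is a basis of ${\rm KS}_1(\cT,\cF)$. Its ideals $I_j$ then equal the Fitting ideals for $j=0$ and for all $j\ge n-1$. For the field in Theorem \ref{ell}(ii), no Kolyvagin system has this property for any other $j$.
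\end{remark}

\begin{example}
The curve $y^2+xy=x^3-x^2-79x+289$ has conductor $234446=2\cdot117223$ and rank four (it is 234446a1 in Cremona's tables). It is semistable, so its $p$-adic Galois representation is surjective for $p\ge11$, by Mazur \cite[Th.~4]{Maz} and Serre's lifting lemma \cite[Ch.~IV, \S3.4]{Ser}. For every such $p$ there is therefore an admissible field $F$ for which $I_1(\kappa)\ne\Fitt^1_{\ZZ_p[G]}(X)$ for all $\kappa$.
\end{example}

\subsection{The proof of Theorem \ref{ell}}
The Weil pairing identifies $T$ with $T^*(1)$. An element of $G_\QQ$ that acts as $-1$ on $T$ satisfies (H$_6$). By Theorem \ref{main} it is thus enough to prove that $\fc=I_G$ and that $z=n\ge{\rm rank}(E(\QQ))-1$.

The ideal $\fc$ is generated by the elements $\tr(g\mid T)(\bar g^{-1}-\bar g)$, and $\bar g^{-1}-\bar g$ is a unit multiple of $\bar g-1$. The group ${\rm SL}_2(\ZZ_p)$ is perfect, and so lies in the image of $G_F$. Every element of $G$ therefore has a lift whose trace on $T$ is a unit. Hence $\fc=I_G$.

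At each prime $\ell$, the local condition $H^1_\cF(\QQ_\ell,E[p])$ contains the Kummer image of $E(\QQ_\ell)$. That image is its own orthogonal complement, by Tate duality. It follows that $\ov H{}'\subseteq\ov H$ and that $\ov H$ contains $E(\QQ)/pE(\QQ)$. Finally, $\ov H{}'$ is dual to $X/pX$ when $F=\QQ$, and so has dimension $n$. Thus $z=n$ and $n+1=\dim\ov H\ge{\rm rank}(E(\QQ))$. \qed

\end{document}
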